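\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}

\begin{document}
\title{Large Holes in the Free Fermi Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The ground state of free fermions in $\R^d$ is a determinantal point process which extends the sine process to dimension $d$. Torquato, Scardicchio and Zachary conjectured that a ball of radius $R$ is empty with probability $\exp(-(\kappa_d+o(1))R^{d+1})$. We prove this for every $d\ge2$ and find the next three terms of the exponent. Their orders are $R^{d-1}\log R$, $R^{d-1}$ and $R^{d-5/3}$, and the coefficient of the last one is an integral of the Tracy--Widom distribution. The proof writes the distance to the nearest particle as a minimum of independent random variables, one for each spherical harmonic, and estimates their tails uniformly. We also show that the exponent divided by $R^{d+1}$ has a positive finite limit for every convex hole and every convex Fermi sea.
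\end{abstract}

\section{Introduction}

The probability of a long gap in the sine process is a classical subject of random matrix theory. For the kernel $\sin(x-y)/(\pi(x-y))$, Dyson (1976) predicted that
\[
-\log P\big(\text{no point in }[-R,R]\big)=\frac{R^2}{2}+\frac14\log R-\frac1{12}\log2-3\zeta'(-1)+o(1).
\]
Widom (1994) proved the leading term. The constant was established by Krasovsky (2004) and Ehrhardt (2006).

The sine process has a version in every dimension. For a convex body $\Gamma\subset\R^d$, called the Fermi sea, let $X_\Gamma$ be the determinantal point process with kernel
\begin{equation}\label{kernel}
K_\Gamma(x,y)=\frac1{(2\pi)^d}\int_\Gamma e^{i\xi\cdot(x-y)}\,d\xi .
\end{equation}
When $\Gamma$ is the unit ball $B$, this is the Fermi-sphere process, the bulk limit of free fermions in a trap [Deleporte and Lambert (2021)]. Torquato et al.\ (2008) conjectured that the ball $RB$ is empty with probability $\exp(-(\kappa_d+o(1))R^{d+1})$ for some $\kappa_d>0$; see Scardicchio et al.\ (2009) for the numerical evidence. The closest earlier work is by Gouraud et al.\ (2022). They factorized this probability over angular momenta and, by a non-rigorous asymptotic analysis, obtained $\kappa_d=2/((d+1)^2d!)$. To our knowledge, for $d\ge2$ the conjecture has not been proved, and neither the lower order terms nor other shapes have been treated. The Widom--Sobolev trace formula [Sobolev (2013)] does not apply, because the hole probability is governed by eigenvalues that are exponentially close to $1$.

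Our plan comes from Jiang and Qi (2017). For a rotation-invariant determinantal process in the plane, the moduli of the points are independent [Kostlan (1992), Hough et al.\ (2009)]. Jiang and Qi used this to write the law of a spectral radius as a product of one-dimensional probabilities, which they then estimated uniformly in the index. We treat the smallest radius of $X_B$ in the same way. Three things result: a uniform tail estimate for a single factor, a four-term expansion for spherical holes, and the leading order for convex holes.

Throughout, $d\ge2$. For $\ell\ge0$ put $\nu_\ell=\ell+\frac d2-1$, and let $m_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$. Then
\begin{equation}\label{mult}
\sum_{\ell\ge0}m_\ell t^\ell=\frac{1+t}{(1-t)^{d-1}},\qquad
m_\ell=\frac{2\nu_\ell^{d-2}}{(d-2)!}\big(1+O(\nu_\ell^{-2})\big)\quad\text{for }\nu_\ell>0 .
\end{equation}
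Let $Y_\nu$ be the smallest point of the determinantal process on $(0,\infty)$ with kernel
\[
k_\nu(r,s)=\sqrt{rs}\int_0^1tJ_\nu(rt)J_\nu(st)\,dt .
\]
In the variable $r^2$, this is the Bessel kernel of order $\nu$. Set
\[
L_\nu(R)=-\log P(Y_\nu>R)=-\log\det(I-k_\nu)_{L^2(0,R)} .
\]
The following substitute for Kostlan's theorem is known from Dean et al.\ (2017) and Gouraud et al.\ (2022).

\begin{lemma}[Independence of angular momenta]\label{indep}
The distance from the origin to the nearest point of $X_B$ is distributed as the minimum of a family of independent random variables which contains $m_\ell$ copies of $Y_{\nu_\ell}$ for each $\ell\ge0$. That is,
\begin{equation}\label{product}
-\log P(X_B\cap RB=\emptyset)=\sum_{\ell\ge0}m_\ell L_{\nu_\ell}(R),\qquad R>0 .
\end{equation}
\end{lemma}

The three results are stated in Subsections \ref{s1}, \ref{s2} and \ref{s3}. They are followed by an outline of the method and some comments.

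\subsection{A Single Angular Momentum}\label{s1}

Every order $\nu$ up to about $R$ contributes to \eqref{product}, so asymptotics for fixed $\nu$ are not enough. Let $G$ be the Barnes function, and for $R>\nu$ define
\[
A_\nu(R)=\frac{R^2}4-\nu R+\frac{\nu^2}2\log R-\log\frac{G(1+\nu)}{(2\pi)^{\nu/2}}+\frac18\log\Big(1-\frac\nu R\Big).
\]

\begin{theorem}\label{T1}
There are absolute constants $\delta_0>0$ and $C$ such that
\[
|L_\nu(R)-A_\nu(R)|\le\frac{C\nu}{(R-\nu)^3}
\]
for all real $\nu\ge\frac12$ and all $R>\nu$ with $R/(R-\nu)^3\le\delta_0$.
\end{theorem}

For fixed $\nu$, the limit $L_\nu(R)-A_\nu(R)\to0$ was conjectured by Tracy and Widom (1994). It was proved by Ehrhardt (2010) for $|\nu|<1$ and by Deift et al.\ (2011) for all $\nu>-1$, and we use it as an input. For integer $\nu$, the quantity $e^{R^2/4}P(Y_\nu>R)$ is the Toeplitz determinant of Gross and Witten (1980); see Forrester and Hughes (1994). Its behavior for large $\nu$ was studied by Goldschmidt (1980), Johansson (1998) and Baik et al.\ (2008). Odd dimensions require half-integer orders, for which this representation is not available. Theorem \ref{T1} covers real orders from $\frac12$ up to the window $R-\nu\asymp R^{1/3}$ with a single error bound.

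\subsection{Spherical Holes}\label{s2}

Let $F$ be the Tracy--Widom distribution function of the Gaussian unitary ensemble. Put $\chi=\frac1{24}\log2+\zeta'(-1)$ and
\begin{equation}\label{defI}
\mathcal I=\int_{-\infty}^\infty\Big[-\log F(s)-\Big(\frac{|s|^3}{12}+\frac18\log|s|-\chi\Big)I(s<0)\Big]\,ds .
\end{equation}
The subtracted terms form the left tail of $-\log F$ [Deift et al.\ (2008), Baik et al.\ (2008)]. The integral converges absolutely, as the proof will also show. The next theorem is the main result.

\begin{theorem}\label{T2}
Let $d\ge2$. As $R\to\infty$,
\begin{align*}
-\log P(X_B\cap RB=\emptyset)&=\frac{2R^{d+1}}{(d+1)^2\,d!}+\frac{2R^{d-1}}{(d-1)!}\Big(\frac{\log R}{12}-b_d\Big)\\
&\quad+\frac{2^{2/3}\,\mathcal I}{(d-2)!}R^{d-5/3}+o(R^{d-5/3}),
\end{align*}
where
\[
b_d=\zeta'(-1)+\frac{d-2}{24(d-1)}+\frac18\sum_{j=1}^{d-1}\frac1j .
\]
\end{theorem}

This proves the conjecture of Torquato et al.\ (2008), with the constant predicted by Gouraud et al.\ (2022). For $d=2$ and $d=3$ the four terms are, respectively,
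\begin{gather*}
\frac{R^3}9+\frac{R\log R}6-\Big(\frac14+2\zeta'(-1)\Big)R+2^{2/3}\mathcal I\,R^{1/3},\\
\frac{R^4}{48}+\frac{R^2\log R}{12}-\Big(\frac5{24}+\zeta'(-1)\Big)R^2+2^{2/3}\mathcal I\,R^{4/3}.
\end{gather*}
For a Fermi ball of radius $k_F$, replace $R$ by $k_FR$.

\subsection{Convex Holes}\label{s3}

Without rotation invariance there is no formula like \eqref{product}. The leading order nevertheless survives.

\begin{theorem}\label{T3}
For any two convex bodies $\Omega,\Gamma\subset\R^d$, the limit
\[
\kappa(\Omega,\Gamma)=-\lim_{R\to\infty}R^{-(d+1)}\log P(X_\Gamma\cap R\Omega=\emptyset)
\]
exists and belongs to $(0,\infty)$.
\end{theorem}

\noindent\textbf{Strategy of the proofs}. Tracy and Widom express $L_\nu$ through a Painlev\'e transcendent $q$. We first show that $0<q<1$. In the variable $\frac12\log(q^2/(1-q^2))$ the Painlev\'e equation obeys a maximum principle, and explicit barriers then give an estimate which is uniform in $\nu$ (Proposition \ref{fine}). This is the main step. Theorem \ref{T2} follows by summing in \eqref{product}. For Theorem \ref{T3} we compare $\R^d$ with a large torus, where a theorem of Berman and Boucksom (2010) applies, and Theorem \ref{T2} supplies the upper and lower bounds.

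\medskip\noindent\textbf{Comments}:

1. The fractional power in Theorem \ref{T2} has no counterpart in Dyson's formula. It comes from the angular momenta with $|\nu_\ell-R|=O(R^{1/3})$, whose classical trajectories graze the boundary of the hole.

2. For planar Coulomb gases, the logarithm of the hole probability is of the order of the square of the expected number of points in the hole; see Forrester (1992) and Charlier (2023). For the planar Fermi gas, Theorem \ref{T3} gives the power $3/2$.

3. We do not obtain the expansion down to the constant term, and we do not evaluate $\kappa(\Omega,\Gamma)$ for general shapes. The proof of Theorem \ref{T3} represents $\kappa(\Omega,\Gamma)$ only as a limit of Monge--Amp\`ere energies.

\medskip
Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{p1}, \ref{p2} and \ref{p3}. Lemma \ref{indep} is verified in Section \ref{p4}.

\section{Proofs}

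The letters $c$ and $C$ denote positive constants which may change from line to line. In Section \ref{p1} they are absolute unless stated otherwise.

\subsection{The Proof of Theorem \ref{T1}}\label{p1}

Let $\nu\ge\frac12$ and write $r=e^\tau$. A prime on a function of $\tau$ denotes $d/d\tau$. We quote two results.

\medskip\noindent\textbf{Fact 1} [Tracy and Widom (1994), whose variable is $s=r^2$]. For each $\gamma>0$ there is a solution $q_\gamma$, defined for small $r$, of
\begin{equation}\label{PV}
(q^2-1)q''=q\,q'^2-\nu^2q+r^2q(1-q^2)^2,
\end{equation}
such that $q_\gamma\sim\sqrt\gamma\,r^\nu/(2^\nu\Gamma(1+\nu))$ as $r\to0$ and, for small $R$,
\begin{equation}\label{TW}
\det(I-\gamma k_\nu)_{L^2(0,R)}=\exp\Big(-\int_0^Rr\log(R/r)\,q_\gamma^2\,dr\Big).
\end{equation}

\noindent\textbf{Fact 2} [Deift et al.\ (2011)]. For fixed $\nu$, we have $L_\nu(R)-A_\nu(R)\to0$ as $R\to\infty$.

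\medskip
For $|q|<1$, the substitution $q=\sin\theta$ turns \eqref{PV} into
\begin{equation}\label{theta}
\theta''=f(\tau,\theta):=\sin\theta\cos\theta\,\big(\nu^2\sec^4\theta-r^2\big).
\end{equation}
For $0<\theta<\pi/2$ put $v=\log\tan\theta$, so that $q^2=e^{2v}/(1+e^{2v})$. Then
\begin{equation}\label{defN}
\frac{\theta''-f(\tau,\theta)}{\sin\theta\cos\theta}=\N[v]:=D[v]-\nu^2(1+e^{2v})^2+r^2,
\end{equation}
where $D[v]=v''-\tanh(v)\,v'^2$.

The first lemma identifies $q_1$ as a separatrix, in the spirit of Hastings and McLeod (1980).

\begin{lemma}\label{positive}
Equation \eqref{theta} has a solution $\theta:\R\to(0,\pi/2)$ such that $q=\sin\theta$ satisfies
\begin{equation}\label{Lq}
L_\nu(R)=\int_0^Rr\log(R/r)\,q^2\,dr\qquad\text{for all }R>0 .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} Define $\theta_+$ by $\tan^2\theta_+=r/\nu$. For $v_+=\frac12\log(r/\nu)$ we have
\[
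\N[v_+]=-\tfrac14\tanh v_+-\nu^2-2\nu r<0,
\]
so $\theta_+$ is an upper solution of \eqref{theta}.

Next let $e^{2\tau_1}=2\nu^2+2$. Define $\theta_-$ to be $0$ for $\tau\le\tau_1$, to be $\frac12\sin(\tau-\tau_1)$ on $[\tau_1,\tau_1+\frac\pi2]$, and to be $\frac12$ afterwards. For $0\le\theta\le\frac12$ we have $\sec^4\theta\le2$ and $\sin\theta\cos\theta\ge\theta/2$. Hence $f(\tau,\theta_-)\le-\theta_-\le\theta_-''$ for almost every $\tau\ge\tau_1$. The only corner of $\theta_-$ is convex, so $\theta_-$ is a lower solution. Also $\theta_-\le\theta_+$, because $\theta_+\ge\pi/4$ for $\tau\ge\tau_1$.

The method of lower and upper solutions [De Coster and Habets (2006)] gives a solution between $\theta_-$ and $\theta_+$ on each interval $[-n,n]$. By the Arzel\`a--Ascoli theorem there is such a solution $\theta$ on all of $\R$. If $\theta$ vanished at a point, then $\theta'$ would vanish there too and $\theta\equiv0$, which contradicts $\theta\ge\theta_-$. Thus $0<\theta<\pi/2$.

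It remains to identify $\theta$. In the rest of this proof, constants may depend on $\nu$. Recall that if $p$ is integrable at $-\infty$, then every nonzero solution of $u''=(\nu^2+p)u$ is asymptotic, as $\tau\to-\infty$, to a nonzero multiple of $e^{\nu\tau}$ or of $e^{-\nu\tau}$. Since $\theta\le\theta_+=O(e^{\tau/2})$, the function $\theta$ solves such an equation with $p=O(e^\tau)$. Therefore $\theta\sim ae^{\nu\tau}$ for some $a>0$. Choose $\gamma>0$ with $\sqrt\gamma=2^\nu\Gamma(1+\nu)a$. The difference $\theta-\arcsin q_\gamma$ solves an equation of the same type and is $o(e^{\nu\tau})$, so it vanishes.

Thus \eqref{TW} holds for small $R$ with $q=\sin\theta$ in place of $q_\gamma$. Both sides are real analytic in $R>0$, so it holds for all $R$.

The operator $k_\nu$ is a nonzero projection on $L^2(0,\infty)$. Its norm on $L^2(0,R)$ therefore increases continuously from $0$ to $1$. If $\gamma>1$, the left side of \eqref{TW} vanishes at some $R$, while the right side does not. If $\gamma<1$, then minus the logarithm of the left side is at most $(1-\gamma)^{-1}\int_0^Rk_\nu(r,r)\,dr=O(R)$, because $xJ_\nu(x)^2$ is bounded. But $q\ge\sin\frac12$ for large $r$, so the integral in \eqref{TW} is at least $cR^2$ for large $R$. Hence $\gamma=1$. \hfill$\blacksquare$

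\medskip
From now on $\theta$, $q$ and $v$ refer to this solution, so $\N[v]=0$ on $\R$.

\begin{lemma}\label{maxp}
If $\N[u_1]\ge0\ge\N[u_2]$ on an open interval, then $u_1-u_2$ has no positive local maximum there.
\end{lemma}

\noindent\textbf{Proof.} At such a point we would have $u_1>u_2$, $u_1'=u_2'$ and $u_1''\le u_2''$. Both $\tanh u$ and $(1+e^{2u})^2$ are strictly increasing in $u$, so \eqref{defN} would give $\N[u_1]<\N[u_2]$. \hfill$\blacksquare$

\medskip
For $r>\nu$ set
\[
x=r-\nu,\qquad \mu=\frac xr,\qquad \delta=\frac r{x^3}=\frac1{r^2\mu^3},\qquad v_0=\frac12\log\frac x\nu .
\]
The function $\delta$ decreases from $\infty$ to $0$. Direct computation gives
\[
\mu'=1-\mu,\qquad v_0'=\frac1{2\mu},\qquad v_0''=-\frac{1-\mu}{2\mu^2},\qquad \tanh v_0=2\mu-1 .
\]
It follows that $\mu^2D[v_0]=-\frac14$. Since $\nu(1+e^{2(v_0+h)})=r+x(e^{2h}-1)$ and $rx=\mu^{-2}\delta^{-1}$, for any function $h$ we have
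\begin{equation}\label{Nh}
\mu^2\N[v_0+h]=\mu^2D[v_0+h]-\delta^{-1}\Psi(h),
\end{equation}
where $\Psi(h)=(e^{2h}-1)\big(2+\mu(e^{2h}-1)\big)$.

\begin{lemma}\label{crude}
For each $\epsilon\in(0,1)$ there is $\delta(\epsilon)>0$, independent of $\nu$, such that $|v-v_0|\le\epsilon$ wherever $\delta\le\delta(\epsilon)$.
\end{lemma}

\noindent\textbf{Proof.} Fix $\tau_0$ with $\delta(\tau_0)\le1$, and let $b=\mu(\tau_0)/4$. The interval $J=(\tau_0-b,\tau_0+b)$ lies in $\{r>\nu\}$. On $J$, each of $\mu$, $r$ and $\delta$ is comparable to its value at $\tau_0$. Put $t=(\tau-\tau_0)/b$ and $p=1-t^2$.

First take $h_+=\epsilon-\log p$. Then $|\mu^2D[v_0+h_+]|\le Cp^{-2}$ and $\Psi(h_+)\ge4\epsilon p^{-2}$. By \eqref{Nh}, $\N[v_0+h_+]<0$ on $J$ when $\delta(\tau_0)$ is small.

Next take $h_-=-\epsilon+2\log p$ and $u=v_0+h_-$. Then $\Psi(h_-)\le-(1-e^{-2\epsilon})$, and
\[
h_-'=-\frac{4t}{bp},\qquad h_-''=-\frac{4p+8t^2}{b^2p^2},\qquad u'^2\ge\tfrac34h_-'^2-3v_0'^2 .
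\]
At points where $\tanh u\le-\frac34$, this gives
\[
D[u]\ge b^{-2}\Big(\frac{t^2}{p^2}-\frac4p\Big)-C\mu^{-2}\ge-C\mu^{-2}.
\]
At all other points $e^{2u}>\frac17$, and so $p^{-4}\le7x/\nu$. Now $x/\nu\le1$ if $\mu\le\frac12$, while $x/\nu\le2x\le C\delta^{-1/2}$ if $\mu>\frac12$. Hence $|\mu^2D[u]|\le Cp^{-2}\le C\delta^{-1/4}$ at these points. In both cases \eqref{Nh} yields
\[
\mu^2\N[u]\ge-C\delta^{-1/4}+(1-e^{-2\epsilon})\delta^{-1},
\]
which is positive when $\delta(\tau_0)$ is small.

Finally, $h_\pm\to\pm\infty$ at the ends of $J$. By Lemma \ref{maxp}, $h_-\le v-v_0\le h_+$ on $J$. Take $\tau=\tau_0$. \hfill$\blacksquare$

\begin{prop}\label{fine}
There are absolute constants $\delta_0>0$ and $C$ such that, wherever $\delta\le\delta_0$,
\[
\Big|q^2-\frac xr+\frac\nu{8rx^2}\Big|\le\frac{C\nu}{x^5}.
\]
\end{prop}

\noindent\textbf{Proof.} Let $\delta_0\le\min\{1,\delta(\frac12)\}$ and $M=\delta_0^{-2}$. On the half-line $\{\delta\le\delta_0\}$ define
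\[
h_\pm=-\frac\delta{16}\pm M\delta^2 .
\]
Then $|h_\pm|\le2$. Since $\delta'=\delta(1-3/\mu)$, we have
\[
|h_\pm|+\mu|h_\pm'|+\mu^2|h_\pm''|\le C(\delta+M\delta^2),
\]
with $C$ independent of $\delta_0$. Consequently
\[
\mu^2D[v_0+h_\pm]=-\tfrac14+O(\delta+M\delta^2).
\]
On the other hand, $\Psi(-\delta/16)=-\delta/4+O(\delta^2)$, and
\[
\frac{d\Psi}{dh}=4e^{2h}(1-\mu+\mu e^{2h})\ge c\qquad\text{for }|h|\le2 .
\]
The two terms $-\frac14$ cancel in \eqref{Nh}, and we obtain
\[
\pm\mu^2\N[v_0+h_\pm]\le\delta\,(C+CM\delta-cM).
\]
Fix $\delta_0$ so small that the right side is negative for all $\delta\le\delta_0$.

At the left end of the half-line, Lemma \ref{crude} gives $h_-<v-v_0<h_+$. As $\tau\to\infty$, all three functions tend to $0$, again by Lemma \ref{crude}. Lemma \ref{maxp} now shows that $h:=v-v_0$ satisfies
\[
|h+\delta/16|\le M\delta^2\qquad\text{for }\delta\le\delta_0 .
\]
Since $|h|\le2$, Taylor's formula gives
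\[
q^2=\frac{xe^{2h}}{\nu+xe^{2h}}=\frac xr+\frac{2\nu x}{r^2}\big(h+O(h^2)\big).
\]
Insert $h=-\delta/16+O(\delta^2)$ and $\delta=r/x^3$ to finish the proof. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{T1}}. Let $E(\tau)=L_\nu(e^\tau)-A_\nu(e^\tau)$. By \eqref{Lq}, the second derivative of $L_\nu(e^\tau)$ is $r^2q^2$. That of $A_\nu(e^\tau)$ is $rx-\nu r/(8x^2)$. Proposition \ref{fine} therefore gives $|E''|\le C\nu r^2/x^5$ for $\delta\le\delta_0$. It follows that
\[
E(\tau)-\int_\tau^\infty(\sigma-\tau)E''(\sigma)\,d\sigma
\]
is an affine function of $\tau$. It tends to $0$ by Fact 2, so it vanishes. For $r\ge R$ we have
\[
r\log\frac rR\le(r-R)\frac rR\le\frac{(r-\nu)^2}{R-\nu}.
\]
Hence
\[
|L_\nu(R)-A_\nu(R)|\le C\nu\int_R^\infty\frac{r\log(r/R)}{(r-\nu)^5}\,dr\le\frac{C\nu}{(R-\nu)^3}.
\]
This proves the theorem. \hfill$\blacksquare$

\subsection{The Proof of Theorem \ref{T2}}\label{p2}

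Constants may now depend on $d$. Two more known results are needed.

\medskip\noindent\textbf{Fact 3} [Borodin and Forrester (2003); see also Ram\'{\i}rez and Rider (2009)]. For each $s\in\R$,
\[
P\big(Y_\nu>\nu-s(\nu/2)^{1/3}\big)\to F(s)\qquad\text{as }\nu\to\infty .
\]
The convergence is uniform in $s$, since $F$ is a continuous distribution function.

\medskip\noindent\textbf{Fact 4} [Forrester (1993)]. $L_0(R)=R^2/4$ for all $R>0$.

\medskip
The first lemma handles the orders above $R$.

\begin{lemma}\label{right}
For all large $\nu$ and all $0<R\le\nu$, we have $L_\nu(R)\le C(R/\nu)^{\nu^{2/3}}$.
\end{lemma}

\noindent\textbf{Proof.} Put $k=\nu^{2/3}$ and $r_*=\nu e^{-1/k}$. By Fact 3, $L_\nu(\nu)\le C$. This settles the case $r_*\le R\le\nu$.

For $r\le r_*$ we have $\nu^2-r^2\ge k^2/4$, and so
\[
\theta''=\tan\theta\,(\nu^2\sec^2\theta-r^2\cos^2\theta)\ge\frac{k^2}4\theta .
\]
Thus $(\theta'-\frac k2\theta)e^{k\tau/2}$ is nondecreasing in this range. It tends to $0$ at $-\infty$, where $\theta$ and $\theta''$, and hence $\theta'$, are bounded. Therefore $\theta'\ge\frac k2\theta$, and
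\[
q(\tau-u)\le\frac\pi2e^{-ku/2}q(\tau)\qquad\text{for }u\ge0,\ e^\tau\le r_* .
\]
By \eqref{Lq}, $L_\nu(r_*e^{-u})\le Ce^{-ku}L_\nu(r_*)\le Ce^{-ku}$, as required. \hfill$\blacksquare$

\medskip
We next separate the dominant part of $A_\nu$. For $0\le\nu<R$ let
\begin{equation}\label{Lam}
\Lambda(\nu)=\frac{R^2}4-\nu R+\frac{3\nu^2}4+\frac{\nu^2}2\log\frac R\nu=\int_\nu^R(u-\nu)\log\frac Ru\,du,
\end{equation}
and put $\Lambda(\nu)=0$ for $\nu\ge R$. For $0<\nu<R$ let
\[
g(\nu)=\frac1{12}\log\nu-\zeta'(-1)+\frac18\log\Big(1-\frac\nu R\Big).
\]
The Barnes function satisfies
\[
\log G(1+\nu)=\frac{\nu^2}2\log\nu-\frac{3\nu^2}4+\frac\nu2\log2\pi-\frac1{12}\log\nu+\zeta'(-1)+O(\nu^{-2})
\]
for $\nu\ge\frac12$. Hence
\begin{equation}\label{split}
A_\nu(R)=\Lambda(\nu)+g(\nu)+O(\nu^{-2}),\qquad \tfrac12\le\nu<R .
\end{equation}

\begin{lemma}\label{mainsum}
As $R\to\infty$,
\[
\sum_{\ell\ge0}m_\ell\Lambda(\nu_\ell)=\frac{2R^{d+1}}{(d+1)^2d!}-\frac{(d-4)R^{d-1}}{12(d-1)(d-1)!}+O(R^{d-2}\log^2R).
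\]
\end{lemma}

\noindent\textbf{Proof.} By \eqref{Lam}, the sum equals $\int_0^RW(u)\log(R/u)\,du$, where
\[
W(u)=\sum_{\ell\ge0}m_\ell(u-\nu_\ell)_+ .
\]
The function $W$ is linear between consecutive points $\nu_n$. By \eqref{mult}, $W(\nu_n)$ is the coefficient of $t^n$ in $t(1+t)/(1-t)^{d+1}$. So
\[
W(\nu_n)=\binom{n+d-1}d+\binom{n+d-2}d=Q(\nu_n),
\]
where
\[
Q(u)=\frac{2u}{d!}\prod_{i=1}^{d-1}\Big(u+\frac d2-i\Big)=\frac{2u^d}{d!}-\frac{d-2}{12(d-2)!}u^{d-2}+O\big((1+u)^{d-4}\big).
\]
Let $t(u)$ be the fractional part of $u-\nu_0$. The error formula for linear interpolation gives, for $u\ge0$,
\[
W(u)=\frac{2u^d}{d!}+\frac{u^{d-2}}{(d-2)!}\Big(t(u)(1-t(u))-\frac{d-2}{12}\Big)+O\big((1+u)^{d-3}\big).
\]
The periodic function $t(1-t)$ has mean $\frac16$. Integration by parts shows that replacing it by its mean changes the integral by $O(R^{d-2}\log R)$. The lemma now follows from $\int_0^Ru^j\log(R/u)\,du=R^{j+1}/(j+1)^2$. \hfill$\blacksquare$

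\medskip\noindent\textbf{Proof of Theorem \ref{T2}}. Put $\sigma=(R/2)^{1/3}$ and $c_d=2/(d-2)!$. We attach to $\nu$ the coordinate $s=(\nu-R)/\sigma$, and we write
\[
\eta(s)=\tfrac18\log|s|-\chi .
\]
Define the remainder $\rho(\nu)$ by
\begin{equation}\label{three}
L_\nu(R)=\Lambda(\nu)+g(\nu)\,I\big(\tfrac12\le\nu\le R-\sigma\big)+\rho(\nu).
\end{equation}
The order $\nu=0$ occurs only for $d=2$, and $\rho(0)=0$ by Fact 4. For fixed $T$, Taylor expansion shows that, uniformly over $-T\le s<0$,
\begin{equation}\label{edge}
\Lambda(\nu)=\frac{|s|^3}{12}+o(1),\qquad g(\nu)=\eta(s)+o(1).
\end{equation}
We sum the three parts of \eqref{three} against $m_\ell$. The first sum is given by Lemma \ref{mainsum}.

\medskip\emph{Step 1: The logarithmic terms}. On $[\frac12,R-\sigma]$, the supremum and the total variation of $u^{d-2}g(u)$ are both $O(R^{d-2}\log R)$. Together with \eqref{mult}, this gives
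\[
\sum_{1/2\le\nu_\ell\le R-\sigma}m_\ell\,g(\nu_\ell)=c_d\int_0^{R-\sigma}u^{d-2}g(u)\,du+O(R^{d-2}\log R).
\]
We have
\[
(d-1)\int_0^1y^{d-2}\log y\,dy=-\frac1{d-1},\qquad (d-1)\int_0^1y^{d-2}\log(1-y)\,dy=-\sum_{j=1}^{d-1}\frac1j .
\]
Use these for the integral over $[0,R]$, and use \eqref{edge} for the integral over $[R-\sigma,R]$. The sum becomes
\begin{equation}\label{logsum}
\frac{2R^{d-1}}{(d-1)!}\Big(\frac{\log R}{12}-\frac1{12(d-1)}-\zeta'(-1)-\frac18\sum_{j=1}^{d-1}\frac1j\Big)
-c_dR^{d-2}\sigma\Big(\int_{-1}^0\eta(s)\,ds+o(1)\Big).
\end{equation}

\emph{Step 2: The remainder outside the window}. Take $T>1$ with $2/T^3\le\delta_0$. For $\frac12\le\nu\le R-T\sigma$, Theorem \ref{T1} and \eqref{split} give
\begin{equation}\label{left}
|\rho(\nu)|\le C\nu^{-2}+C|s|^{-3}.
\end{equation}
For $\nu\ge R$ we have $\rho(\nu)=L_\nu(R)$, and Lemma \ref{right} gives
\begin{equation}\label{rightb}
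\rho(\nu)\le Ce^{-cs}\quad(R\le\nu\le2R),\qquad \rho(\nu)\le C2^{-\nu^{2/3}}\quad(\nu>2R).
\end{equation}
The points $\nu_\ell$ have spacing $1/\sigma$ in the coordinate $s$, and $\sum_{1/2\le\nu_\ell\le R}\nu_\ell^{d-4}=O(R^{d-2})$. Therefore
\begin{equation}\label{outside}
\limsup_{R\to\infty}\frac1{R^{d-2}\sigma}\sum_{|\nu_\ell-R|\ge T\sigma}m_\ell|\rho(\nu_\ell)|\le C\big(T^{-2}+e^{-cT}\big).
\end{equation}

\emph{Step 3: The remainder inside the window}. By Fact 3 and \eqref{edge}, $\rho(\nu)-\omega(s)\to0$ uniformly over $|s|\le T$, where
\[
\omega(s)=-\log F(s)-\frac{|s|^3}{12}I(s<0)-\eta(s)I(s\le-1).
\]
Letting $R\to\infty$ in \eqref{left} and \eqref{rightb} shows that $\omega$ is integrable on $\R$. In particular \eqref{defI} converges absolutely. In the window, $m_\ell=(1+o(1))c_dR^{d-2}$, so the sum over the window is a Riemann sum for $\int_{-T}^T\omega$. Let $R\to\infty$ and then $T\to\infty$. By \eqref{outside},
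\begin{equation}\label{remsum}
\sum_{\ell\ge0}m_\ell\,\rho(\nu_\ell)=c_dR^{d-2}\sigma\Big(\int_\R\omega(s)\,ds+o(1)\Big).
\end{equation}

Now add Lemma \ref{mainsum}, \eqref{logsum} and \eqref{remsum}, and recall \eqref{product}. We have $\int_\R\omega-\int_{-1}^0\eta=\mathcal I$, together with
\[
c_dR^{d-2}\sigma=\frac{2^{2/3}R^{d-5/3}}{(d-2)!},\qquad \frac{d-4}{24(d-1)}+\frac1{12(d-1)}=\frac{d-2}{24(d-1)} .
\]
This is the stated expansion. \hfill$\blacksquare$

\subsection{The Proof of Theorem \ref{T3}}\label{p3}

A translation of $\Omega$ or of $\Gamma$ does not change the hole probability. So we assume that $0$ is interior to both. Constants may depend on $d$, $\Omega$ and $\Gamma$.

Let $V$ be a closed subspace of $L^2(\R^d)$, or of $L^2$ of a torus containing $\Omega$. Let $a_1(V)\le a_2(V)\le\cdots$ be the min-max values on $V$ of the quotient
\[
\int_{\Omega^c}|f|^2\Big/\int|f|^2 ,
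\]
with $a_j(V)=1$ for $j>\dim V$. Put $S(V)=-\sum_j\log a_j(V)$. Then $S(V)$ increases with $V$. If $V_R$ is the space of functions in $L^2(\R^d)$ with spectrum in $R\Gamma$, scaling gives
\[
S(V_R)=-\log P(X_\Gamma\cap R\Omega=\emptyset).
\]
This quantity is monotone in both $\Omega$ and $\Gamma$. Comparing them with inscribed and circumscribed balls, we get from Theorem \ref{T2} that
\begin{equation}\label{order}
cR^{d+1}\le S(V_R)\le CR^{d+1}\qquad\text{for large }R .
\end{equation}
It remains to prove that the limit exists. We quote two results.

\medskip\noindent\textbf{Fact 5} [Kovrijkine (2001), applied to the set $\Omega^c$]. There is $C_0$ such that $a_1(V_R)\ge e^{-C_0R}$ for all $R\ge1$.

\medskip\noindent\textbf{Fact 6} [Berman and Boucksom (2010), Theorem A]. Let $\mathcal L$ be a big line bundle with a continuous metric on a compact complex manifold, and let $N_k=\dim H^0(k\mathcal L)$. For $i=1,2$, let $\lambda_i$ be a probability measure on a compact non-pluripolar set $E_i$. Assume that the supremum norm on $E_i$ is at most $e^{o(k)}$ times the $L^2(\lambda_i)$ norm on $H^0(k\mathcal L)$. Let $G_{i,k}$ be the Gram matrices in $L^2(\lambda_i)$ of a basis of $H^0(k\mathcal L)$. Then $(kN_k)^{-1}\log(\det G_{1,k}/\det G_{2,k})$ converges to a finite limit.

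\medskip
Let $\Pi$ be a convex polytope with rational vertices and with $0$ in its interior. For large $M$, identify the torus $\R^d/M\Z^d$ with $Q_M=[-M/2,M/2]^d$. Let $U_R$ be the space of trigonometric polynomials on this torus with frequencies in $R\Pi\cap(2\pi/M)\Z^d$.

\begin{lemma}\label{torus}
For fixed $\Pi$ and fixed large $M$, the ratio $S(U_R)/R^{d+1}$ has a finite limit as $R\to\infty$.
\end{lemma}

\noindent\textbf{Proof.} Choose an integer $n_0\ge1$ such that $n_0\Pi$ has integer vertices. On a smooth projective toric variety, this polytope defines a big line bundle $\mathcal L$ such that $H^0(k\mathcal L)$ is spanned by the monomials $z^\alpha$ with $\alpha\in kn_0\Pi\cap\Z^d$. With $z_i=e^{2\pi ix_i/M}$, this space is $U_R$ for $R=2\pi kn_0/M$. Choose a torus-invariant metric for which the norm of a section on $\{|z_1|=\dots=|z_d|=1\}$ is its modulus.

Let $E_1$ be this compact torus, and let $E_2$ be $E_1$ with the interior of $\Omega$ removed. Give each set its normalized Lebesgue measure. Both sets are non-pluripolar, since they contain an open piece of $E_1$.

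Because $\Omega$ is convex and $M$ is large, each point of $E_2$ is a vertex of a unit cube in $E_2$ with sides parallel to the axes. For a trigonometric polynomial $p$ of degree at most $n$ and a fixed arc $J$, the Markov inequality on an arc [Borwein and Erd\'elyi (1995)] gives
\[
\sup_J|p|^2\le C_J\,n^2\int_J|p|^2 .
\]
Applying this in each variable verifies the norm hypothesis of Fact 6.

Now $S(U_R)=\log(\det G_{1,k}/\det G_{2,k})+O(N_k)$, and $N_k/k^d$ converges to a positive number. Fact 6 gives the limit along $R=2\pi kn_0/M$. Monotonicity in $R$ extends it to all $R$. \hfill$\blacksquare$

\medskip\noindent\textbf{Proof of Theorem \ref{T3}}. Choose $b$ with $[-1,1]^d\subset b\Gamma$, and let $\epsilon>0$ be small. Choose a rational polytope $\Pi$ such that
\[
(1+\epsilon b)\Gamma\subset\Pi\subset(1+2\epsilon b)\Gamma ,
\]
and put $R'=(1+3\epsilon b)R\le2R$.

\medskip\emph{Step 1: A multiplier}. Define
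\[
w(x)=\prod_{i=1}^d\Big(\frac{\sin\epsilon x_i}{\epsilon x_i}\Big)^{\lfloor R\rfloor}.
\]
Its spectrum lies in $\epsilon bR\Gamma$. Moreover $|w|\le1$ everywhere, and $w\ge e^{-\epsilon R}$ on $\Omega$ when $\epsilon$ is small. On $Q_M+Mk$ we have $|w|\le\prod_{i:k_i\ne0}(\epsilon M|k_i|/2)^{-\lfloor R\rfloor}$. So we can fix $M=M(\epsilon)$ such that, for all large $R$,
\[
\beta:=\sum_{k\in\Z^d\setminus\{0\}}\ \sup_{Q_M+Mk}|w|\le e^{-(C_0+1)R}.
\]

\emph{Step 2: From $\R^d$ to the torus}. For $u\in V_R$, the periodization $f=\sum_{k\in\Z^d}(wu)(\cdot+Mk)$ belongs to $U_R$, and $\|f-wu\|_{L^2(Q_M)}\le\beta\|u\|$. Suppose that $\|u\|=1$ and $\int_{\Omega^c}|u|^2\le a\le\frac12$. By Fact 5, $\beta\le\sqrt a$. Thus for large $R$,
\[
\|f\|_{L^2(Q_M\setminus\Omega)}\le2\sqrt a,\qquad \|f\|_{L^2(\Omega)}\ge\tfrac12e^{-\epsilon R}.
\]
In particular, $u\mapsto f$ is injective on any subspace where the quotient is at most $\frac12$. By the min-max principle,
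\begin{equation}\label{cmp1}
a_j(U_R)\le16e^{2\epsilon R}a_j(V_R)\qquad\text{whenever }a_j(V_R)\le\tfrac12 .
\end{equation}

\emph{Step 3: From the torus to $\R^d$}. For $f\in U_R$ we have $wf\in V_{R'}$. Suppose that $\|f\|_{L^2(Q_M)}=1$ and $\int_{Q_M\setminus\Omega}|f|^2\le a\le\frac12$. Then
\[
\int_{\Omega^c}|wf|^2\le a+\beta^2,\qquad \int_\Omega|wf|^2\ge\tfrac12e^{-2\epsilon R}.
\]
By Fact 5, $2e^{2\epsilon R}\beta^2\le\frac12a_1(V_{R'})$ for large $R$. The min-max principle therefore gives
\begin{equation}\label{cmp2}
a_j(V_{R'})\le4e^{2\epsilon R}a_j(U_R)\qquad\text{whenever }a_j(U_R)\le\tfrac12 .
\end{equation}

\emph{Step 4: Conclusion}. For $V=V_R$ and for $V=U_R$, the sum $\sum_j(1-a_j(V))$ is the integral over $\Omega$ of the diagonal of the projection kernel. For large $R$ it is at most $CR^d$, with $C$ independent of $\epsilon$ and $M$. Hence at most $CR^d$ indices satisfy $a_j\le\frac12$, and the remaining indices contribute at most $CR^d$ to $S(V)$. Taking logarithms in \eqref{cmp1} and \eqref{cmp2}, we find that for large $R$,
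\[
S(V_R)\le S(U_R)+C\epsilon R^{d+1},\qquad S(U_R)\le S(V_{R'})+C\epsilon R^{d+1}.
\]
By Lemma \ref{torus},
\[
\limsup_{R\to\infty}\frac{S(V_R)}{R^{d+1}}\le(1+3\epsilon b)^{d+1}\liminf_{R\to\infty}\frac{S(V_R)}{R^{d+1}}+C\epsilon .
\]
Let $\epsilon\to0$. Together with \eqref{order}, this proves the theorem. \hfill$\blacksquare$

\subsection{The Verification of Lemma \ref{indep}}\label{p4}

Fix an orthonormal basis $\{H_{\ell,i}:\ell\ge0,\ 1\le i\le m_\ell\}$ of spherical harmonics. Then $L^2(\R^d)$ is the orthogonal sum of the spaces
\[
\big\{|x|^{-(d-1)/2}u(|x|)H_{\ell,i}(x/|x|):\ u\in L^2(0,\infty)\big\}.
\]
On each of them, the Fourier transform acts on $u$ as a unimodular constant times the Hankel transform, whose kernel is $\sqrt{rt}\,J_{\nu_\ell}(rt)$. So $K_B$ acts as $k_{\nu_\ell}$. Multiplication by the indicator of $RB$ preserves each space and acts as restriction to $(0,R)$. The operator $K_B$ is trace class on $L^2(RB)$, and therefore
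\[
P(X_B\cap RB=\emptyset)=\det(I-K_B)_{L^2(RB)}=\prod_{\ell\ge0}P(Y_{\nu_\ell}>R)^{m_\ell}.
\]
The right side is the probability that the minimum of the independent family exceeds $R$. \hfill$\blacksquare$

\section*{References}
\begingroup\small\parindent0pt\parskip3pt

Baik, J., Buckingham, R. and DiFranco, J. (2008). Asymptotics of Tracy--Widom distributions and the total integral of a Painlev\'e II function. \emph{Comm. Math. Phys.} 280, 463--497.

Berman, R. and Boucksom, S. (2010). Growth of balls of holomorphic sections and energy at equilibrium. \emph{Invent. Math.} 181, 337--394.

Borodin, A. and Forrester, P. J. (2003). Increasing subsequences and the hard-to-soft edge transition in matrix ensembles. \emph{J. Phys. A} 36, 2963--2981.

Borwein, P. and Erd\'elyi, T. (1995). \emph{Polynomials and Polynomial Inequalities}. Springer.

Charlier, C. (2023). Hole probabilities and balayage of measures for planar Coulomb gases. arXiv:2311.15285.

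De Coster, C. and Habets, P. (2006). \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions}. Elsevier.

Dean, D. S., Le Doussal, P., Majumdar, S. N. and Schehr, G. (2017). Statistics of the maximal distance and momentum in a trapped Fermi gas at low temperature. \emph{J. Stat. Mech.}, 063301.

Deift, P., Its, A. and Krasovsky, I. (2008). Asymptotics of the Airy-kernel determinant. \emph{Comm. Math. Phys.} 278, 643--678.

Deift, P., Krasovsky, I. and Vasilevska, J. (2011). Asymptotics for a determinant with a confluent hypergeometric kernel. \emph{Int. Math. Res. Not.}, 2117--2160.

Deleporte, A. and Lambert, G. (2021). Universality for free fermions and the local Weyl law for semiclassical Schr\"odinger operators. arXiv:2109.02121.

Dyson, F. J. (1976). Fredholm determinants and inverse scattering problems. \emph{Comm. Math. Phys.} 47, 171--183.

Ehrhardt, T. (2006). Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel. \emph{Comm. Math. Phys.} 262, 317--341.

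Ehrhardt, T. (2010). The asymptotics of a Bessel-kernel determinant which arises in random matrix theory. \emph{Adv. Math.} 225, 3088--3133.

Forrester, P. J. (1992). Some statistical properties of the eigenvalues of complex random matrices. \emph{Phys. Lett. A} 169, 21--24.

Forrester, P. J. (1993). The spectrum edge of random matrix ensembles. \emph{Nuclear Phys. B} 402, 709--728.

Forrester, P. J. and Hughes, T. D. (1994). Complex Wishart matrices and conductance in mesoscopic systems: exact results. \emph{J. Math. Phys.} 35, 6736--6747.

Goldschmidt, Y. Y. (1980). $1/N$ expansion in two-dimensional lattice gauge theory. \emph{J. Math. Phys.} 21, 1842--1850.

Gouraud, G., Le Doussal, P. and Schehr, G. (2022). Hole probability for noninteracting fermions in a $d$-dimensional trap. \emph{EPL} 137, 50003.

Gross, D. J. and Witten, E. (1980). Possible third-order phase transition in the large-$N$ lattice gauge theory. \emph{Phys. Rev. D} 21, 446--453.

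Hastings, S. P. and McLeod, J. B. (1980). A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation. \emph{Arch. Rational Mech. Anal.} 73, 31--51.

Hough, J. B., Krishnapur, M., Peres, Y. and Vir\'ag, B. (2009). \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}. Amer. Math. Soc.

Jiang, T. and Qi, Y. (2017). Spectral radii of large non-Hermitian random matrices. \emph{J. Theoret. Probab.} 30, 326--364.

Johansson, K. (1998). The longest increasing subsequence in a random permutation and a unitary random matrix model. \emph{Math. Res. Lett.} 5, 63--82.

Kostlan, E. (1992). On the spectra of Gaussian matrices. \emph{Linear Algebra Appl.} 162--164, 385--388.

Kovrijkine, O. (2001). Some results related to the Logvinenko--Sereda theorem. \emph{Proc. Amer. Math. Soc.} 129, 3037--3047.

Krasovsky, I. (2004). Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle. \emph{Int. Math. Res. Not.}, 1249--1272.

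Ram\'{\i}rez, J. A. and Rider, B. (2009). Diffusion at the random matrix hard edge. \emph{Comm. Math. Phys.} 288, 887--906.

Scardicchio, A., Zachary, C. E. and Torquato, S. (2009). Statistical properties of determinantal point processes in high-dimensional Euclidean spaces. \emph{Phys. Rev. E} 79, 041108.

Sobolev, A. V. (2013). Pseudo-differential operators with discontinuous symbols: Widom's conjecture. \emph{Mem. Amer. Math. Soc.} 222, no. 1043.

Torquato, S., Scardicchio, A. and Zachary, C. E. (2008). Point processes in arbitrary dimension from fermionic gases, random matrix theory, and number theory. \emph{J. Stat. Mech.}, P11019.

Tracy, C. A. and Widom, H. (1994). Level spacing distributions and the Bessel kernel. \emph{Comm. Math. Phys.} 161, 289--309.

Widom, H. (1994). The asymptotics of a continuous analogue of orthogonal polynomials. \emph{J. Approx. Theory} 77, 51--64.

\endgroup
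\end{document}
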